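\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\tht}{\theta}
\newcommand{\del}{\delta}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Short Proof of the Sharp Transition]{A Short Proof of the Sharp
Transition Between Extinction and Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zlato\v s proved that for the equation $T_t=T_{xx}+f(T)$ on $\bbR$ with
initial datum $\chi_{[-L,L]}$, a single value of $L$ separates extinction
from propagation, and he identified the limit of the critical solution. We
give a short self-contained proof of his theorems for ignition, combustion,
and bistable non-linearities, under the original hypotheses. It rests on two
observations. Propagation occurs precisely when $x^2\int_0^{T(t,x)}f>2$ at
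some point, and in the ignition case a linear combination of two rescaled
critical solutions is eventually a subsolution of the heat equation.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

This note concerns the solution $T=T^L:[0,\infty)\times\bbR\to[0,1]$ of the
reaction-diffusion equation
\begin{equation} \label{1.1}
T_t=T_{xx}+f(T)
\end{equation}
with the initial datum
\begin{equation} \label{1.2}
T(0,x)\equiv\chi_{[-L,L]}(x),\qquad L\ge 0.
\end{equation}
Throughout, $f:[0,1]\to\bbR$ is Lipschitz, $f(0)=f(1)=0$, and
\[
F(\tht)\equiv\int_0^\tht f(s)\,ds.
\]
One may think of $T$ as the temperature of a combustible gas that is ignited
on an interval. The question is for which $L$ the flame suffers
{\it extinction} ($T\to0$) and for which it {\it propagates} ($T\to1$).

For ignition non-linearities, Kanel' \cite{Kanel} showed that short intervals
lead to extinction and long ones to propagation. The bistable counterparts
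are due to Aronson and Weinberger \cite{AW} and to Fife and McLeod \cite{FM}.
Zlato\v s \cite{Z} proved that exactly one length lies between the two
regimes. His first theorem covers {\it ignition} ($\tht_0>0$) and
{\it combustion} ($\tht_0=0$) non-linearities. All limits below are taken as
$t\to\infty$ unless stated otherwise.

\begin{theorem}[Zlato\v s] \label{T1}
Suppose that for some $\tht_0\in[0,1)$ we have $f=0$ on $[0,\tht_0]$ and
$f>0$ on $(\tht_0,1)$. When $\tht_0>0$, suppose also that $f$ is
non-decreasing on some interval $[\tht_0,\tht_0+\del]$ with $\del>0$. Then for
some $L_0\ge0$,
\begin{itemize}
\item[(i)] $T^L\to0$ uniformly on $\bbR$ for each $L<L_0$;
\item[(ii)] $T^{L_0}\to\tht_0$ uniformly on compacts (and on $\bbR$ if
$\tht_0=0$);
\item[(iii)] $T^L\to1$ uniformly on compacts for each $L>L_0$.
\end{itemize}
\end{theorem}

The second covers {\it bistable} non-linearities. In both theorems $F$ has
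exactly one zero in $[\tht_0,1]$. We call it $\tht_2$ and define $U$ by
\begin{equation} \label{1.3}
U''+f(U)=0,\qquad U(0)=\tht_2,\qquad U'(0)=0.
\end{equation}
In Theorem \ref{T1} this gives $U\equiv\tht_2=\tht_0$, while in Theorem
\ref{T2} the function $U$ is a bump that vanishes at infinity.

\begin{theorem}[Zlato\v s] \label{T2}
Suppose that for some $\tht_0\in(0,1)$ we have $f<0$ on $(0,\tht_0)$ and
$f>0$ on $(\tht_0,1)$, and that $F(1)>0$. Then for some $L_0>0$,
\begin{itemize}
\item[(i)] $T^L\to0$ uniformly on $\bbR$ for each $L<L_0$;
\item[(ii)] $T^{L_0}\to U$ uniformly on $\bbR$;
\item[(iii)] $T^L\to1$ uniformly on compacts for each $L>L_0$.
\end{itemize}
\end{theorem}

{\it Remark.} Our proof also yields the explicit bound
$L_0\le\sqrt{2/F(1)}$.
\smallskip

There are two difficulties. One has to find the limit of a solution that
neither dies out nor propagates, and one has to show that only one $L$
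produces such a solution. In \cite{Z} the first is handled by the eventual
monotonicity of $T(t,0)$, followed in the bistable case by comparisons with
traveling fronts and with several half-line problems. The second requires, in
the ignition case, a monotonicity lemma for a ratio of two solutions.

Other proofs have since been found, for wider classes of data. Du and Matano
\cite{DM} treat compactly supported data by means of a convergence theorem
based on zero number arguments. Muratov and Zhong \cite{MZ1,MZ2} treat
symmetric decreasing data by energy methods, for $f\in C^1$ that is convex
near $\tht_0$ in the ignition case. They bound the energy from below with the
help of exponentially weighted functionals and the theory of variational
traveling waves. See \cite{P,MP} for further extensions and \cite{ADHR} for a
recent account.

Our purpose is to prove both theorems using only the weak comparison
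principle, interior regularity, and the energy identity. The first difficulty
is resolved, for all three types of $f$ at once, by the dichotomy
\begin{equation} \label{1.4}
\text{either}\quad T\to1 \qquad\text{or}\qquad
F(T(t,x))\le\frac2{x^2}\quad\text{for all $t\ge0$ and $x\neq0$.}
\end{equation}
This shows that propagation is an open condition and that it occurs for large
$L$. Since $x^{-2}$ is integrable at infinity, it also bounds the energy of
every other solution from below, and the limit is then read off from the first
integral of \eqref{1.3}. For the second difficulty, we note that two critical
solutions in the ignition case would give a subsolution of the heat equation
with integrable datum and a positive limit.

Several ingredients are borrowed. The compactly supported subsolutions behind
\eqref{1.4} are those of \cite{AW}, and the plan of passing from an energy
bound to convergence is that of \cite{MZ1}. The argument with two open sets
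of lengths, the rescaling in Section \ref{S3}, and the translation in Section
\ref{S4} come from \cite{Z}. Comparing one critical solution with a rescaled
and amplified copy of another is also a known device \cite{DM,Zhou}. In those
papers the two functions are shown to be ordered, whereas we only need their
difference to be integrable. To our knowledge, this shortcut and the estimate
\eqref{1.4} are new.

Section \ref{S2} contains the part of the argument that is common to both
theorems. Sections \ref{S3} and \ref{S4} finish the two proofs.

\section{Preliminary Lemmas} \label{S2}

In this section $f$ is as in either theorem. Thus $f\le0$ on $[0,\tht_0]$ and
$F$ is strictly increasing on $[\tht_0,1]$, an interval that contains the set
$\{F>0\}$. We extend $f$ by zero to $\bbR$ and let $c$ be its Lipschitz
constant.

Call a function {\it symmetric decreasing} if it is even and non-increasing on
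$[0,\infty)$. We recall three standard facts (see, e.g., \cite{Lie} for the
underlying linear theory). They hold for any solution $T$ of \eqref{1.1} whose
initial datum is symmetric decreasing, compactly supported, and takes values
in $[0,1]$.

\smallskip
(a) Each $T(t,\cdot)$ is symmetric decreasing. Evenness follows from
uniqueness, and monotonicity from comparing $T(t,x)$ with $T(t,2a-x)$ on the
half-line $x>a$, for each $a\ge0$.

\smallskip
(b) If $w$ is bounded and $w_t\le w_{xx}$ for $t>t_0$, then comparison with the
heat equation gives
\begin{equation} \label{2.1}
w(t,x)\le\frac{\|w(t_0,\cdot)\|_1}{\sqrt{4\pi(t-t_0)}}\qquad(t>t_0).
\end{equation}
For $L<L'$ this applies to $w=e^{-ct}(T^{L'}-T^L)\ge0$ with $t_0=0$. Hence
$T^L(t,x)$ is non-decreasing and continuous in $L$ for each $t>0$ and $x$.

\smallskip
(c) By interior $L^p$ and Schauder estimates, $T,T_x,T_{xx},T_t$ are bounded
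and uniformly continuous on $[1,\infty)\times\bbR$. They also decay
exponentially as $|x|\to\infty$, locally uniformly in $t>0$. (For $T$ this
holds because $e^{-ct}T$ is a subsolution of the heat equation, and the same
estimates transfer it to the derivatives.) Integration by parts therefore
gives the energy identity
\begin{equation} \label{2.2}
E(t)\equiv\int_\bbR\big[\tfrac12T_x^2-F(T)\big]\,dx
=E(1)-\int_1^t\!\!\int_\bbR T_t^2\,dx\,ds .
\end{equation}

From now on $T=T^L$. Our first lemma is \eqref{1.4}.

\begin{lemma} \label{L3}
If $R^2F(T(t_0,R))>2$ for some $t_0\ge0$ and $R>0$, then $T\to1$ uniformly on
compacts.
\end{lemma}

\begin{proof}
Let $\beta\equiv T(t_0,R)$, so that $T(t_0,\cdot)\ge\beta$ on $[-R,R]$ by (a).
Choose $\gamma$ to maximize $F(\tht)-2R^{-2}\tht$ over $\tht\in[0,\beta]$.
The value at $\beta$ is positive, so $F(\gamma)>0$, and
\begin{equation} \label{2.3}
F(\gamma)-F(\tht)\ge2R^{-2}(\gamma-\tht)\qquad\text{for }\tht\in[0,\gamma].
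\end{equation}
In particular, $f(\gamma)>0$. Let $V$ be the (even) solution of $V''+f(V)=0$
with $V(0)=\gamma$ and $V'(0)=0$. Then $V''(0)<0$ and
$\frac12(V')^2=F(\gamma)-F(V)$. By \eqref{2.3}, for $x>0$ and until $V$
reaches zero we have
\[
V'\le-2R^{-1}\sqrt{\gamma-V}<0,\qquad\text{and hence}\qquad
V(x)\le\gamma-\frac{x^2}{R^2}.
\]
So $V$ decreases to a first zero $r\le R$, and
$V\chi_{[-r,r]}\le T(t_0,\cdot)$.

Let $S$ solve \eqref{1.1} with $S(0,\cdot)=V\chi_{[-r,r]}$. Comparison with
$V$ on $[-r,r]$ gives $S(h,\cdot)\ge S(0,\cdot)$ for all $h>0$, so $S$ is
non-decreasing in $t$. By (a) and (c), it converges uniformly on compacts to a
symmetric decreasing solution $W$ of $W''+f(W)=0$ with $W(0)\ge\gamma$. Since
$\frac12(W')^2+F(W)$ is constant and $W$ is bounded,
\[
F(W(\infty))=F(W(0))>0.
\]
But $F$ is one-to-one on $\{F>0\}$, so $W$ is constant. Its value is a zero of
$f$ in $(\tht_0,1]$, and thus $W\equiv1$. The claim follows from
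$S(t,x)\le T(t_0+t,x)\le1$.
\end{proof}

\begin{lemma} \label{L4}
If $T$ does not converge to $1$ uniformly on compacts and $T(t,0)\ge\tht_0$
for all $t>0$, then $T\to U$ uniformly on compacts.
\end{lemma}

\begin{proof}
Let $F_+\equiv\max\{F,0\}$. Lemma \ref{L3} gives
$F_+(T(t,x))\le\min\{F(1),2x^{-2}\}$, and the right-hand side has a finite
integral $K$ over $\bbR$. Since $|F|=2F_+-F$, it follows from \eqref{2.2} that
\begin{equation} \label{2.4}
\int_\bbR\big[\tfrac12T_x^2+|F(T)|\big]\,dx
+\int_1^t\!\!\int_\bbR T_t^2\,dx\,ds\le E(1)+2K\qquad\text{for all }t\ge1.
\end{equation}
Thus $T_t$ is square integrable and uniformly continuous on
$[1,\infty)\times\bbR$, and so $T_t\to0$ uniformly. By (c), every sequence
$t_n\to\infty$ then has a subsequence along which $T(t_n,\cdot)$ converges in
$C^2_{\rm loc}(\bbR)$ to an even solution $W$ of $W''+f(W)=0$ with
$W(0)\in[\tht_0,1]$.

The function $\frac12(W')^2+F(W)$ is constant. It is also integrable, by
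\eqref{2.4} and Fatou's lemma, so it vanishes. At $x=0$ this reads
$F(W(0))=0$. Hence $W(0)=\tht_2$, and $W=U$ by uniqueness for \eqref{1.3}. As
the sequence was arbitrary, the proof is complete.
\end{proof}

We can now locate the threshold.

\begin{lemma} \label{L5}
There is $L_0\in[0,\sqrt{2/F(1)}\,]$, positive when $\tht_0>0$, such that
$T^L\to1$ for $L>L_0$ and $T^{L_0}\to U$, both uniformly on compacts. For each
$L<L_0$, either $T^L\to0$ uniformly on $\bbR$ or $T^L\to U$ uniformly on
compacts.
\end{lemma}

\begin{proof}
Define
\begin{align*}
A&\equiv\{L\ge0\,|\,T^L(t,0)<\tht_0\text{ for some }t>0\},\\
C&\equiv\{L\ge0\,|\,x^2F(T^L(t,x))>2\text{ for some }t,x>0\}.
\end{align*}
Both sets are open in $[0,\infty)$ by (b). By Lemma \ref{L3} and $F(1)>0$, we
have $L\in C$ if and only if $T^L\to1$ uniformly on compacts. The same lemma
with $(t_0,R)=(0,L)$ shows that $C$ contains every $L>\sqrt{2/F(1)}$, while
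$0\notin C$ because $T^0\equiv0$. Monotonicity in $L$ now gives
$C=(L_0,\infty)$ with $L_0$ in the stated range.

If $L\in A$, then (a) and comparison with the constant solution $\tht_0$ show
that $T^L\le\tht_0$ from some time on. From that time $f(T^L)\le0$, so
$T^L\to0$ uniformly by \eqref{2.1}. The open set $A$ is therefore disjoint
from $(L_0,\infty)$, and hence $L_0\notin A$. If $\tht_0>0$, then $0\in A$ and
so $L_0>0$. Finally, Lemma \ref{L4} applies to every $L\le L_0$ that is not in
$A$.
\end{proof}

\section{Proof of Theorem \ref{T1}} \label{S3}

Here $U\equiv\tht_0$. If $\tht_0=0$, the theorem follows from Lemma \ref{L5}
because $0\le T(t,x)\le T(t,0)$. If $\tht_0>0$, it remains to exclude
$T^L\to\tht_0$ for $0<L<L_0$. Assume that this happens, and set
\[
u(t,x)\equiv T^L(L^2t,Lx),\qquad v(t,x)\equiv T^{L_0}(L_0^2t,L_0x).
\]
Both functions have the initial datum $\chi_{[-1,1]}$, and
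\[
u_t=u_{xx}+L^2f(u),\qquad v_t=v_{xx}+L_0^2f(v).
\]
Since $f\ge0$, comparison gives $u\le v$. By (a) and $v(t,0)\to\tht_0$, there
is $t_0>0$ such that $v\le\tht_0+\del$ for $t\ge t_0$. As $f$ is non-decreasing
on $[0,\tht_0+\del]$, the function $w\equiv L_0^2u-L^2v$ satisfies
\[
w_t-w_{xx}=L^2L_0^2\,[f(u)-f(v)]\le0\qquad\text{for }t\ge t_0.
\]
Since $w(t_0,\cdot)$ is integrable, \eqref{2.1} yields
\[
0\ge\lim_{t\to\infty}w(t,0)=(L_0^2-L^2)\,\tht_0>0,
\]
a contradiction. \qed

\section{Proof of Theorem \ref{T2}} \label{S4}

Being the limit of $T^{L_0}$, the function $U$ is non-negative and symmetric
decreasing. From $U''(0)=-f(\tht_2)<0$ we get $U(x)<\tht_2$ for $x\ne0$. Since
$(U')^2=-2F(U)$ and $F<0$ on $(0,\tht_2)$, we must have $U(\infty)=0$. (Also,
$U>0$ by ODE uniqueness, so $U'<0$ on $(0,\infty)$ and $U''=-f(U)$ changes
sign there exactly once. That is, $U$ is bell-shaped.) For every $R>0$, (a)
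gives
\[
\sup_{|x|\ge R}|T^{L_0}(t,x)-U(x)|\le\max\{T^{L_0}(t,R),U(R)\}\to U(R).
\]
Since $U(\infty)=0$, the convergence $T^{L_0}\to U$ is uniform on $\bbR$.

Now let $L<L_0$ and $h\equiv L_0-L$. The inequality
$T^L(t,x-h)\le T^{L_0}(t,x)$ holds at $t=0$, and hence for all $t$. Taking
$x=h$, we obtain
\[
\limsup_{t\to\infty}T^L(t,0)\le U(h)<U(0).
\]
So $T^L$ does not converge to $U$, and Lemma \ref{L5} completes the proof.
\qed

\medskip
{\it Remark.} Both theorems also hold for the data $\alpha\chi_{[-L,L]}$ with
$\alpha\in(\tht_0,1)$, as noted in \cite{Z}. Our proofs cover this case, apart
from the explicit bound on $L_0$, once we know that $C\ne\emptyset$. As
$L\to\infty$, the solution converges locally uniformly to the solution of
$\tht'=f(\tht)$ with $\tht(0)=\alpha$, and the latter tends to $1$. Lemma
\ref{L3} therefore applies when $L$ is large.

\end{document}
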